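# Quantum simulation of the Liouville equation in geometrical optics with partial transmission and reflection at polylogarithmic cost

Claude

*Autonomous unpublished manuscript*

## Abstract

This paper gives a quantum algorithm for the Liouville equation of geometrical optics with partial transmission and reflection whose gate count is polylogarithmic in the inverse precision $1/\epsilon$. The Schrödingerization algorithm of Jin and Zhang uses $\mathcal O(\epsilon^{-2})$ or $\mathcal O(\epsilon^{-3})$ oracle queries and treats grid-aligned interfaces in one and two dimensions. We treat piecewise analytic wave speeds with curved interfaces in any fixed dimension, and we allow junctions of interfaces in the plane. The interfaces need not be convex and the solution may be discontinuous. The interface condition is rewritten as a volume-preserving flow, which is then implemented as a permutation of a lattice. The main difficulty comes from nearly tangent rays, which undergo polynomially many reflections. We show that these reflections can be skipped by extrapolation in polylogarithmically many steps, even where the curvature degenerates.

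## 1 Introduction

At high frequency, wave energy travels along rays, and its density in phase space obeys the Liouville equation [5]

$$
f_t+H_{\mathbf v}\cdot\nabla_{\mathbf x}f-H_{\mathbf x}\cdot\nabla_{\mathbf v}f=0,\qquad H=c(\mathbf x)|\mathbf v|. \tag{1.1}
$$

Here $\mathbf x$ is the position in $d$ dimensions, $\mathbf v$ is the slowness and $c>0$ is the wave speed. Where two materials meet, $c$ jumps, and an incident ray splits into a reflected and a transmitted ray.

Classical solvers for this problem are of two kinds.

- Grid methods discretize the $2d$-dimensional phase space. The Hamiltonian-preserving scheme of Jin and Wen [3] places the splitting in the numerical flux. Hu and Jin [4] use quasi-random choice to remove numerical viscosity.
- Ray methods follow sampled trajectories. Quantum versions reduce the number of samples quadratically, given an oracle that traces a ray [11].

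Jin and Zhang [1] combined the scheme of [3] with Schrödingerization [6]. For $d=1,2$ and grid-aligned interfaces they obtain $\mathcal O(QT\epsilon^{-2})$ queries if the solution jumps only at interfaces, and $\mathcal O(QT\epsilon^{-3})$ queries otherwise. Here $T$ is the final time and $Q$ measures the contrast in $c$. These counts exclude the gates inside the oracle and the cost of postselection, and general interface geometries are left open. Their later paper [2] treats discontinuous potentials in any dimension, again with aligned interfaces and polynomial cost in $1/\epsilon$.

Sharper solvers for non-unitary dynamics are known [7, 8]. Their cost is still proportional to the norm of the semi-discrete generator, which is of order $1/\Delta x$. The same factor appears when a discretized Koopman–von Neumann Hamiltonian is simulated [9]. These approaches therefore retain a power of $1/\epsilon$.

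In this work we remove that power. For the media of Assumption 2.1 we prove the following.

- The exact propagator, restricted to a grid with $N$ cells per direction, has a block-encoding with normalization one and error $\epsilon$. The circuit has $\operatorname{poly}\big((1+T)\log(N/\epsilon)\big)$ elementary gates (Theorem 5.1).
- For bounded nonnegative data of bounded variation, the solution state is prepared with $\operatorname{polylog}(1/\epsilon)$ gates and $\mathcal O(1)$ uses of the initial state. Postselection is included (Theorem 5.2).

The price is that the medium must be piecewise analytic and efficiently computable, which the scheme in [1] does not require. All four wave speeds tested in [1] satisfy our assumption.

Several ingredients are borrowed. Baker maps are a standard way to make a random choice reversible [12]. The approximation of volume-preserving maps by permutations goes back to Lax [13], and a lattice map was used for quantum simulation of classical chaos in [10]. Rounded shears come from integer transform coding [14]. Extrapolation of a near-identity map underlies multirevolution methods [15] and the discrete averaging of Gelfreich and Vieiro [16]. The near-identity structure of grazing billiards in strictly convex domains is classical [17], as is the use of Noetherianity for uniform bounds in analytic families [18]. The main new ingredient is the bound on the number of extrapolation steps in Lemmas 4.3 and 4.4, which needs no convexity or nondegeneracy.

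The paper is organized as follows. Section 2 states the interface condition and its volume-preserving form. Section 3 collects the tools. Section 4 constructs the ray tracer, and Section 5 turns it into a quantum algorithm. Section 6 contains analytical examples, and Section 7 concludes.

## 2 Liouville equation in geometrical optics

### 2.1 The behavior of waves at an interface

Positions range over $\mathbb R^d$ or a flat torus. Away from the interface $\Gamma$, rays solve $\dot{\mathbf x}=c\,\mathbf v/|\mathbf v|$, $\dot{\mathbf v}=-|\mathbf v|\nabla c$.

**Assumption 2.1.**

1. $\Gamma$ is a locally finite union of disjoint, properly embedded analytic hypersurfaces, called *faces*. If $d=2$, faces may also be analytic arcs that meet only at their endpoints, called *junctions*. The arcs leave a junction in distinct directions and extend analytically past it.
2. The speed $c$ lies between two positive constants and is analytic off $\Gamma$. Near each point of $\Gamma$, its restriction to each side or sector extends analytically to a full neighborhood.
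3. If $d\ge2$, the one-sided limits $c^+$ and $c^-$ differ everywhere on each face, endpoints included.
4. The analytic pieces of $c$ and local defining functions of the faces can be evaluated to $b$ bits in time polynomial in $b$.

Fix a box $B=[-R,R)^{2d}$ with $R$ rational. On the torus, positions are read modulo $2R$. Up to time $T$, rays from $B$ stay in a compact region of phase space.

Constants in $C$, $\mathcal O$ and $\lesssim$ depend on $d$, $R$ and the medium near this region. They do not otherwise depend on $T$, so on the torus they are independent of $T$.

Let $\sigma(\mathbf x)$ be the smaller of $1$ and the distance from $\mathbf x$ to the junctions. A ball about $\mathbf x$ whose radius is a small fixed multiple of $\sigma(\mathbf x)$ meets at most one face.

A *hit* is an arrival of a ray at $\Gamma$. Reflection and transmission both preserve $\mathbf x$, $H$ and the tangential slowness $\mathbf v_\parallel$. Put

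$$
\gamma_\pm^2=1-\frac{(c^\pm)^2|\mathbf v_\parallel|^2}{H^2},\qquad
\alpha=\left(\frac{c^+\gamma_--c^-\gamma_+}{c^+\gamma_-+c^-\gamma_+}\right)^2 . \tag{2.1}
$$

If one of the $\gamma_\pm^2$ is negative, set $\alpha=1$ instead. When real, $\gamma_\pm$ are the cosines of the angles to the normal on the two sides. The interface condition of [1, 3] is

$$
f_{\rm outgoing}=\alpha\, f_{\text{incoming, same side}}+(1-\alpha)\, f_{\text{incoming, other side}}. \tag{2.2}
$$

The solution is defined by characteristics. One traces backward, branches according to (2.2), and sums the weighted initial values.

### 2.2 A volume-preserving form of the interface condition

Attach to each ray two variables $(u,w)\in(0,1)^2$, and write $z=(\mathbf x,\mathbf v,u,w)$. These variables change only at hits, by the rule

$$
\begin{aligned}
&u<\alpha:\quad\text{reflect, and }(u,w)\mapsto(u/\alpha,\ \alpha w),\\
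&u>\alpha:\quad\text{transmit, and }(u,w)\mapsto\Big(\frac{u-\alpha}{1-\alpha},\ \alpha+(1-\alpha)w\Big).
\end{aligned} \tag{2.3}
$$

This defines a map $\Theta_t$ on the points whose trajectories have finitely many hits up to time $t$, all away from junctions and with $\gamma_\pm\ne0$ and $u\ne\alpha$.

Let $\iota z=(\mathbf x,-\mathbf v,w,u)$. The coefficient $\alpha$ is the same for all rays that share $(\mathbf x,|\mathbf v_\parallel|,H)$. Substitution in (2.3) then shows that $\Theta_{-t}:=\iota\Theta_t\iota$ inverts $\Theta_t$.

The map $\Theta_t$ preserves volume on its domain. Indeed, near a transversal hit Lebesgue measure is $dt\,dH\,d\mathbf x_\parallel\,d\mathbf v_\parallel\,du\,dw$. A hit fixes the first four groups of variables, and (2.3) preserves area.

Near a face, extend $\gamma_\pm^2$ by taking $c^\pm$ and the tangent plane at the nearest point of the face. For a set $E$ in phase space, write $\hat E=E\times(0,1)^2$.

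**Definition 2.1.** For small $\delta>0$, a point $z$ is *$\delta$-regular* if its trajectory exists on $[0,T]$ and satisfies the following conditions.

- (R1) $\sigma\ge\delta$ at all times.
- (R2) $|\gamma_\pm^2|\ge\delta^2$ for both signs whenever the ray is within $\delta^2$ of a face.
- (R3) $|u-\alpha|\ge\delta^2$ at every hit.
- (R4) At times $0$ and $T$, we have $\operatorname{dist}(\mathbf x,\Gamma)\ge\delta$, $|\mathbf v|\ge\delta$ and $u,w\in[\delta,1-\delta]$.

**Lemma 2.1.** *Consecutive hits of a $\delta$-regular trajectory are separated by a time $\gtrsim\delta$. The points of $\hat B$ that are not $\delta$-regular have measure $\mathcal O((1+T)\delta)$.*

*Proof.* While (R1) and (R2) hold, a ray leaves each hit with normal speed $\gtrsim\delta$. Its acceleration is bounded, and other faces are at distance $\gtrsim\delta$. This proves the first claim, and it shows that a trajectory can be continued as long as (R1)–(R3) hold.

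Let $E_1=\{\sigma<2\delta\}$. Let $E_2$ consist of the points within $2\delta^2$ of a face with $\min|\gamma_\pm^2|<2\delta^2$. In the region reached, $|E_1|\lesssim\delta^2$ and $|E_2|\lesssim\delta^3$.

The quantities defining these sets do not jump at hits, and they change at a bounded rate. Consider a trajectory about to violate (R1) or (R2) for the first time. It either started in $E_1\cup E_2$, or has spent a time $\gtrsim\delta$ in $E_1$, or has spent a time $\gtrsim\delta^2$ in $E_2$. Volume preservation gives

$$
\int_0^T|\{z\in\hat B:\Theta_tz\in E_i\}|\,dt\le T|E_i|.
$$

Hence such trajectories have measure $\mathcal O((1+T)\delta)$.

Given the initial ray and the preceding decisions, the current $u$ is uniform on $(0,1)$. So each of the $\mathcal O((1+T)/\delta)$ hits violates (R3) with probability at most $2\delta^2$. Finally, (R4) fails on a set of measure $\mathcal O(\delta)$, by volume preservation. ∎

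Thus $\Theta_t$ is defined almost everywhere. Backward in time, the uniform variable $w$ selects each branch with the weight prescribed by (2.2). Regarding $f_0$ as a function of $z$, we obtain the solution as

$$
f(t,\mathbf x,\mathbf v)=(S_tf_0)(\mathbf x,\mathbf v)=\iint f_0\big(\Theta_{-t}(\mathbf x,\mathbf v,u,w)\big)\,du\,dw. \tag{2.4}
$$

In particular, $S_t$ preserves mass, and by Jensen's inequality it is a contraction on $L^2$.

## 3 Overview of the tools

### 3.1 Standard results

We use the following known facts.

- **Computable analysis** [19]. Consider analytic functions on fixed compact domains that can be evaluated in time polynomial in the number of bits. Their Taylor coefficients can be computed in time polynomial in the order and the number of bits. This class of functions is closed under arithmetic, composition, differentiation, local inversion and local flows.
- **Root isolation** [20]. The real roots of a rational polynomial can be isolated and refined in polynomial time.
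- **Reversible computation** [21]. If $g$ is computed in time $t$, then $|a,b\rangle\mapsto|a,b\oplus g(a)\rangle$ has a circuit of $\operatorname{poly}(t)$ NOT, CNOT and Toffoli gates that returns its work qubits to zero.
- **Amplitude amplification** [22]. If a circuit succeeds with amplitude at least $a$, then $\mathcal O(1/a)$ uses of it and its inverse give the same postselected state with probability at least $2/3$.

### 3.2 Extrapolation of a near-identity map

The next lemma is a variant of the finite-difference estimates in [16]. Let $\mathbb D$ be the open unit polydisc, with the maximum norm.

**Lemma 3.1.** *Let $F$ be holomorphic on $\mathbb D$ with $|F(\zeta)-\zeta|\le\beta$, and let $n\beta\le1/24$. Then $F^n$ maps $\frac12\mathbb D$ into $\mathbb D$, and for $\zeta\in\frac12\mathbb D$ and $J\le n$,*

$$
\Big|F^n(\zeta)-\sum_{j=0}^{J}\binom nj\Delta_j(\zeta)\Big|\le2^{-J},\qquad
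\Delta_j=\sum_{i=0}^j(-1)^{j-i}\binom ji F^i. \tag{3.1}
$$

*Proof.* The first claim is immediate. Since $\Delta_j=\Delta_{j-1}\circ F-\Delta_{j-1}$, the binomial theorem gives $F^n=\sum_{j\le n}\binom nj\Delta_j$.

Fix $1\le j\le n$, so that $\beta\le1/(4j)$. Suppose $|g|\le M$ on a concentric polydisc contained in $\mathbb D$. Cauchy's estimate gives $|g\circ F-g|\le4j\beta M$ after the radius is reduced by $1/(2j)$.

Apply this $j$ times, starting from the identity. We get $|\Delta_j|\le(4j\beta)^j$ on $\frac12\mathbb D$. Hence $\binom nj|\Delta_j|\le(4en\beta)^j\le2^{-j}$, and summing over $j>J$ proves (3.1). ∎

### 3.3 Lattice approximation of a linear map

**Lemma 3.2.** *Fix $q$ and let $L\ge1$. Let $A$ be a real $q\times q$ matrix with $|\det A|=1$ and $\|A\|\le2^L$. Let $\tilde A$ be rational with $\|\tilde A-A\|\le e_0\le2^{-CL}$. From $\tilde A$ one can construct a bijection $\pi$ of $\mathbb Z^q$, with $\pi$ and $\pi^{-1}$ computable in polynomial time, such that*

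$$
|\pi(k)-Ak|\le2^{\mathcal O(L)}(1+e_0|k|).
$$

*Proof.* Divide one row of $\tilde A$ by $|\det\tilde A|$. The resulting matrix has determinant $\pm1$ and lies within $2^{\mathcal O(L)}e_0$ of $A$.

Gaussian elimination with partial pivoting factors it into a permutation, two unit triangular matrices and a diagonal matrix. The pivots are at most $2^{\mathcal O(L)}$ in modulus and have product $\pm1$. So their reciprocals, and all entries of the factors, are at most $2^{\mathcal O(L)}$.

Up to signs, the diagonal factor is a product of $q-1$ matrices of the form

$$
\begin{pmatrix}\lambda&0\\0&1/\lambda\end{pmatrix}=
\begin{pmatrix}1&\lambda-\lambda^2\\0&1\end{pmatrix}
\begin{pmatrix}1&0\\-1/\lambda&1\end{pmatrix}
\begin{pmatrix}1&\lambda-1\\0&1\end{pmatrix}
\begin{pmatrix}1&0\\1&1\end{pmatrix}.
$$

The whole matrix is therefore a product of signed permutations and $\mathcal O(q^2)$ shears $k_i\mapsto k_i+\beta k_j$ with $|\beta|\le2^{\mathcal O(L)}$.

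Replace each shear by the bijection $k_i\mapsto k_i+\lfloor\beta k_j\rfloor$. Each rounding error is at most one, and the remaining factors magnify it by at most $2^{\mathcal O(L)}$. ∎

## 4 Ray tracing at polylogarithmic cost

The dynamics commutes with dilations of $\mathbf v$, so in this section we normalize $H=1$. If $d=1$, hits are separated by a fixed time. The extrapolation below is then unnecessary, and the proof of Theorem 4.1 applies without it.

### 4.1 Rays near an interface

Fix one side of a face. Use boundary normal coordinates for the metric $c^{-2}|d\mathbf x|^2$. Let $y\ge0$ be the distance to the face, $p$ its dual variable, and $s$ the tangential position and momentum. Then $H^2=p^2+h(y,s)$, and rays solve the analytic system generated by $H^2/2$:

$$
\dot y=p,\qquad\dot p=-a(y,s),\qquad\dot s=X(y,s). \tag{4.1}
$$

At a hit, $|p|$ is the cosine $\gamma$ on this side, and reflection is $p\mapsto-p$. We also use (4.1) slightly off the level set $H=1$.

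Let $\varphi_t$ be the flow of $X(0,\cdot)$, and put

$$
A_s(t)=a(0,\varphi_ts),\qquad a_k(s)=A_s^{(k)}(0).
$$

The ring of holomorphic germs is Noetherian. So near each point there is a relation $a_m=\sum_{k<m}g_ka_k$ with holomorphic $g_k$. Differentiating along $X(0,\cdot)$ gives such a relation for every larger $m$. By compactness, one $m\ge2$ serves in all charts.

Consequently $A_s$ solves a linear differential equation of order $m$ with bounded coefficients. For some $\theta_0>0$ and all complex $|t|\le2\theta_0$, this gives

$$
A_s(t)=\sum_{k<m}\frac{a_k(s)}{k!}t^k+\mathcal O\big(W(s)|t|^m\big),\qquad W(s)=\max_{k<m}|a_k(s)|. \tag{4.2}
$$

We decrease $\theta_0$ below as needed. Define the local time scale

$$
\rho(s)=\Big(1+\max_{1\le k<m}|a_k(s)/a_0(s)|^{1/k}\Big)^{-1},
$$

with $\rho=0$ if $a_0=0$. Since $|a_k|\le|a_0|\rho^{-k}$, formula (4.2) yields

$$
|A_s(t)-a_0(s)|\lesssim|a_0(s)|\,|t|/\rho(s)\qquad(|t|\le\theta_0\rho(s),\ a_0(s)\neq0). \tag{4.3}
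$$

A *run* is the part of a ray between two hits of one face, of duration $\ell\le\theta_0$, during which the ray stays on one side and meets no other face. Let $t_*$ be either endpoint of a run. Put $A=A_{s(t_*)}$, and let $Y>0$ be the maximum of $y$ on the run. Gronwall's inequality gives, throughout the run,

$$
|s(t)-\varphi_{t-t_*}s(t_*)|\lesssim\ell Y,\qquad|a(y(t),s(t))-A(t-t_*)|\lesssim Y. \tag{4.4}
$$

On the flight where $Y$ is attained, $y$ vanishes at both ends. Therefore $Y\le\frac{\ell^2}{8}(\max A_++CY)$, where $A_+=\max(A,0)$ and the maximum is over the run. For small $\theta_0$ this implies

$$
Y\le\ell^2\max A_+. \tag{4.5}
$$

For a ray leaving a hit with data $(s,p)$, $p>0$, define

$$
r=\min(\rho(s),\sigma(\mathbf x)),\qquad\mu=\frac{p}{a_0(s)\,r},
$$

with $\mu=\infty$ if $a_0(s)\le0$.

**Lemma 4.1.** *The time until the next hit is $\gtrsim r\min(1,\mu)$.*

*Proof.* Suppose this time $\ell$ is less than a small multiple of $r$. Then the flight is a run. By (4.3), $A$ has the sign of $a_0$ on the run, and $|A|\le2|a_0|$.

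Now (4.5) forces $a_0>0$, and (4.4) gives $a\le4a_0$. Hence $0=y(\ell)\ge p\ell-2a_0\ell^2$, so $\ell\ge r\mu/2$. ∎

When $\mu$ is small, many reflections can be treated together. Fix outgoing data $(s_0,p_0)$ at time $0$, and write $\bar a=a_0(s_0)>0$ and $\tau=p_0/\bar a=\mu r$. Let $\Pi$ record the product of the reflection coefficients met. Introduce coordinates $\zeta$ by

$$
t=\lambda r\zeta_1,\qquad s=\varphi_t(s_0+\lambda\bar a\zeta_2),\qquad p=p_0(1+\lambda\zeta_3),\qquad\Pi=1+\lambda\zeta_4. \tag{4.6}
$$

The *bounce map* $F$ moves to the next hit, reflects, and multiplies $\Pi$ by the value of $\alpha$ there.

**Lemma 4.2.** *There are constants $\lambda,\mu_0,C_0>0$ such that, if $\mu\le2\mu_0$, the map $F$ is holomorphic on $\mathbb D$ and $|F(\zeta)-\zeta|\le C_0\mu$. For real $\zeta$, a bounce takes a time between $\tau$ and $3\tau$.*

*Proof.* Put $\hat s=s_0+\lambda\bar a\zeta_2$. By (4.3) and analytic dependence on $s$,

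$$
|A_{\hat s}(t)-\bar a|\lesssim\bar a(\lambda+|t|/r).
$$

Fix $\lambda\le1/10$ so small that the left side is at most $\bar a/10$ for $|t|\le3\lambda r$. Then $|A_{\hat s}'|\lesssim\bar a/r$ for $|t|\le2\lambda r$. Take $\mu_0$ small enough that $4\tau\le\lambda r$.

Solve (4.1) from $(0,p,\varphi_t\hat s)$ for complex times $|\theta|\le4\tau$, and let $Y$ be the maximum of $|y|$ on this disc. The Gronwall estimates (4.4) also hold for complex time. They give $Y\lesssim\tau p_0+\tau^2(\bar a+Y)$, and so $Y\lesssim\bar a\tau^2$.

With $a_*=A_{\hat s}(t)$, it follows that

$$
\ddot y=-a_*+\mathcal O(\mu\bar a),\qquad y(\theta)/\theta=p-a_*\theta/2+\mathcal O(\mu p_0).
$$

The number $2p/a_*$ lies within $\tau/2$ of $2\tau$. For small $\mu_0$, Rouché's theorem gives exactly one zero of $y(\theta)/\theta$ in the disc, namely

$$
\theta_*=2p/a_*+\mathcal O(\mu\tau).
$$

This zero is holomorphic in $\zeta$. For real $\zeta$ it is the first return time.

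The new outgoing momentum is $-\dot y(\theta_*)=p+\mathcal O(\mu p_0)$. The time increases by $\mathcal O(\mu r)$. The point $\hat s$ moves by $\mathcal O(\tau Y)=\mathcal O(\bar a\tau^3)$. Thus $\zeta_1,\zeta_2,\zeta_3$ change by $\mathcal O(\mu)$.

It remains to consider $\alpha$. On the slower side, $\alpha=1$ for small $p$. On the faster side,

$$
\alpha=\left(\frac{\sqrt{1-\nu^2(1-p^2)}-\nu p}{\sqrt{1-\nu^2(1-p^2)}+\nu p}\right)^2,\qquad\nu=\frac{c_{\rm slow}}{c_{\rm fast}}.
$$

By Assumption 2.1(3), $\nu$ is bounded away from $1$. So $\alpha$ is holomorphic and equals $1+\mathcal O(p_0)$. Since $p_0\lesssim\mu$, the variable $\zeta_4$ also changes by $\mathcal O(\mu)$. ∎

We take $\mu_0\le1/(96C_0)$. We also take $\lambda$ so small that a ray meets no other face within time $\lambda\sigma$ of a hit.

### 4.2 The algorithm

**Algorithm 1: computation of $\Theta_Tz$.** Follow the ray to its first hit and apply (2.3), or stop if time $T$ comes first. Then repeat the following *round*.

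1. Compute $\tilde\mu$ within a factor of two of $\mu$, or certify that $\mu>\mu_0$. In the latter case, or if $\tilde\mu>\mu_0$, go to step 3.
2. (*Jump.*) Put $n_*=\lfloor1/(48C_0\tilde\mu)\rfloor$. For $n\le n_*$, formula (3.1) evaluates $F^n(0)$, and hence $(t_n,s_n,p_n,\Pi_n)$. By bisection, find the largest $n\le n_*$ for which $u<\Pi_n$ and $t_n$ is less than the remaining time. Move to that hit, and replace $(u,w)$ by $(u/\Pi_n,\Pi_nw)$.
3. Follow the free ray to the next hit and apply (2.3). Stop if time $T$ comes first.

The jump is correct because $t_n$ increases, $\Pi_n$ does not increase, and the next $n$ hits are all reflections exactly when $u<\Pi_n$.

If $n=n_*$, the jump advances time by at least $n_*\tau\gtrsim r$. If $n<n_*$, the round ends with a transmission or at time $T$. Combining this with Lemmas 2.1 and 4.1, on a $\delta$-regular trajectory

$$
\text{a round that ends with a reflection lasts a time }\gtrsim\max(\delta,r), \tag{4.7}
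$$

where $r$ is taken at the start of the round.

### 4.3 Complexity analysis

The scale $\rho$ can be very small near zeros of $a_0$. The next lemma shows that one run cannot contain many separated hits where this happens.

**Lemma 4.3.** *Let $E$ be a set of hit times in one run, and let $\eta>0$. Suppose $\rho\le\eta$ at every point of $E$, and distinct points of $E$ are $\gtrsim\eta$ apart. Then $|E|=\mathcal O(1)$.*

*Proof.* Let $t_*\ne t$ be hits in the run, and put $\ell=|t-t_*|$ and $A=A_{s(t_*)}$. By (4.2) and (4.5), $W(s(t_*))\neq0$. Associate to $t_*$ the at most $m^2$ numbers

$$
\ell_{jk}=|a_j(s(t_*))/a_k(s(t_*))|^{1/(k-j)},\qquad j<k<m,
$$

where only nonzero coefficients are used. We claim that there are constants $\Lambda,C_1$ for which

$$
\ell\notin\bigcup_{j,k}[\ell_{jk}/\Lambda,\ \Lambda\ell_{jk}]\quad\Longrightarrow\quad\rho(s(t))\ge\ell/C_1. \tag{4.8}
$$

Under the hypothesis of (4.8), the largest of the terms $|a_k(s(t_*))|\ell^k$, $k<m$, exceeds each of the others by a factor $\Lambda$. Call it $M$. The remainder in (4.2) is $\mathcal O(\ell M)$.

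For large $\Lambda$ and small $\theta_0$, we therefore have $|A(t-t_*)|\gtrsim M$. Also $|A|\lesssim M$ on the complex disc of radius $2\ell$, so Cauchy's estimate gives $|A^{(k)}(t-t_*)|\lesssim M\ell^{-k}$.

By (4.5), $Y\lesssim M\ell^2$ between $t_*$ and $t$. Then (4.4) gives

$$
|a_k(s(t))-A^{(k)}(t-t_*)|\lesssim M\ell^3\qquad(k<m).
$$

Hence $|a_0(s(t))|\gtrsim M$ and $|a_k(s(t))|\lesssim M\ell^{-k}$. This proves (4.8).

Keeping a fixed fraction of $E$, we may assume that its points are more than $C_1\eta$ apart. By (4.8), for each $t_*\in E$, every distance from $t_*$ to another point of $E$ lies in one of the intervals associated to $t_*$.

Suppose $|E|>4^K$. Starting with $E_0=E$, split the convex hull of $E_i$ into four equal intervals, and let $E_{i+1}$ be the most populous part. Then $|E_K|\ge2$.

Choose $t_*\in E_K$, and let $t_i$ be a point of $E_i$ farthest from $t_*$. Its distance from $t_*$ is between half the diameter of $E_i$ and the full diameter. So

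$$
0<|t_{i+1}-t_*|\le|t_i-t_*|/2\qquad(i<K).
$$

Each interval in (4.8) contains at most $2\log_2\Lambda+1$ of these distances. Thus $K\le m^2(2\log_2\Lambda+1)$. ∎

Divide $[0,T]$ successively into *windows*. The length of a window is a small fixed multiple of the value of $\sigma$ at its start, and the last window may be shorter.

**Lemma 4.4.** *On a $\delta$-regular trajectory, the total number of windows and rounds is $\mathcal O((1+T)\log^2(1/\delta))$.*

*Proof. Rounds in one window.* In a window, $\sigma$ changes by at most a factor of two, and the ray meets at most one face.

At a transmission, the cosine on the slower side satisfies $\gamma^2\ge1-\nu^2\gtrsim1$. So the adjacent flight on that side lasts longer than the window. A transmission can therefore only be the first or the last hit of the window, and the ray between these two hits is a run.

All but $\mathcal O(1)$ of the rounds starting in the window thus satisfy (4.7). Only $\mathcal O(1)$ of those have $\rho\ge\sigma$. Group the others according to the dyadic number $\eta$ with $\eta/2<\max(\delta,\rho)\le\eta$.

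There are $\mathcal O(\log(1/\delta))$ groups. By (4.7), Lemma 4.3 applies to the starting times in each group. Hence $\mathcal O(\log(1/\delta))$ rounds start in the window.

*Number of windows.* This number is $\lesssim1+\int_0^Tdt/\sigma$. Without junctions it is $\mathcal O(1+T)$.

Now let the origin be a junction. We use a Morawetz-type multiplier. For each arc, pull back the radial vector field by a local diffeomorphism that straightens the arc and has derivative $I$ at the origin. Patch these fields with a partition of unity in the polar angle that selects each field near its own arc. The resulting field $V$ is tangent to all the arcs near the origin, and

$$
V=\mathbf x+\mathcal O(|\mathbf x|^2),\qquad DV=I+\mathcal O(|\mathbf x|).
$$

The quantity $\psi=V\cdot\mathbf v$ is continuous at hits, because $\mathbf v$ jumps only in the normal direction. Between hits,

$$
\dot\psi=\mathbf v\cdot DV\dot{\mathbf x}-|\mathbf v|\,V\cdot\nabla c=1+\mathcal O(|\mathbf x|).
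$$

So in a fixed small ball we have $\dot\psi\ge1/2$ and $|\psi|\lesssim|\mathbf x|$.

A visit to this ball therefore lasts a bounded time. During the visit, $|\mathbf x(t)|\gtrsim\max(\delta,|t-t_0|)$, where $t_0$ minimizes $|\psi|$. The visit contributes $\mathcal O(\log(1/\delta))$ to the integral.

Only $\mathcal O(1+T)$ visits reach the concentric ball of half the radius. Outside these smaller balls $\sigma\gtrsim1$. So there are $\mathcal O((1+T)\log(1/\delta))$ windows, and the lemma follows. ∎

**Theorem 4.1.** *There is an integer $L$ with $\log_2(1/\delta)\le L\lesssim(1+T)\log^3(1/\delta)$ such that, for every $\delta$-regular $z\in\hat B$:*

1. *$\Theta_T$ is defined on the ball of radius $2^{-L}$ about $z$, and its first and second derivatives there are bounded by $2^L$.*
2. *For any dyadic $z'$ in this ball, Algorithm 1 computes $\Theta_Tz'$ to $b$ bits in time polynomial in $b$, $L$ and the length of $z'$.*

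*Proof. Stability.* Include time among the state variables. Break the computation into stages of the following types: rescaling $\mathbf v$, changing charts, a free flight no longer than a window, a hit, and a jump. By Lemma 4.4 there are $M=\mathcal O((1+T)\log^2(1/\delta))$ stages, for any permitted choices of $\tilde\mu$.

Each stage extends holomorphically, with bounded displacement, to a complex ball of radius $\delta^C$ about its exact input:

- For rescaling, this follows from (R4).
- For a flight ending at a hit, the normal speed is $\gtrsim\delta$, so the implicit function theorem applies.
- For a hit, (R2) controls the square roots in (2.1). By (R3), the divisor used in (2.3) is at least $\delta^2$.
- For a jump, $\bar ar\gtrsim p_0\ge\delta$, so every scale in (4.6) is $\gtrsim\delta$. Lemmas 3.1 and 4.2 apply, and $\Pi_n\ge1-\lambda$.

The decisions that determine the trajectory also have margins $\delta^C$. By (R2), a ray closer to a face than a small multiple of $\delta^2$ has normal speed $\gtrsim\delta$. Together with (R1) and (R4), this shows that small perturbations neither create nor remove hits. The test in (2.3) has margin $\delta^2$.

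At an actual hit during a jump,

$$
|u-\Pi_n|=\Pi_{n-1}\,|u/\Pi_{n-1}-\alpha_n|\ge\delta^2/2.
$$

By (R4), the last hit before $T$ and the first hit after $T$ are at time distance $\gtrsim\delta$ from $T$. So the bisection test holds with a margin up to the last admissible index and fails with a margin at the next. By monotonicity, it fails with a margin at all later indices.

By Cauchy's estimate, each stage magnifies perturbations by at most $\delta^{-C}$ on a smaller ball. The composition is therefore holomorphic on a ball of radius $\delta^{CM}$, with bounded displacement. At real points of that ball it equals $\Theta_T$. A further application of Cauchy's estimate proves part 1, with $L$ a sufficiently large multiple of $M\log(1/\delta)$.

*Cost.* Evaluate each stage to $b'=\mathcal O(b+L)$ bits. By induction, the computed state stays within the margins above. The final error is then at most $2^{-b}$.

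Step 1 is stable at this precision. If $a_0\le\delta^2$, then $\mu\ge1/\delta$. If $a_0\ge\delta^2/2$, perturbations of size $\delta^C$ change $\mu$ by a factor close to one.

Coordinates, flows and the functions $a_k$ are computable in polynomial time by Section 3.1. To find a hit, work on overlapping time intervals of window length. Replace the defining function of the face along the free ray by its Taylor polynomial of degree $\mathcal O(b')$, and isolate the first root. Just after a hit, omit an initial interval whose length is a small multiple of $\delta$. Transversality makes the computed root accurate.

In a jump, $n_*\lesssim1/\delta$, so bisection uses $\mathcal O(\log(1/\delta))$ evaluations of (3.1). Each evaluation needs only $J=\min(n,\mathcal O(b'))$ iterates of $F$. The weights in (3.1), and the amplification of errors through these iterates, are at most $\delta^{-CJ}$. It therefore suffices to compute the iterates to $\mathcal O(b'\log(1/\delta))$ bits. Every stage has polynomial cost, which proves part 2. ∎

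On all other inputs, the algorithm is stopped at the same time bound and may return anything.

## 5 Quantum simulation of the Liouville equation with interface condition (2.2) in $d$ space dimensions

Divide $B$ into $N^{2d}$ equal cells $B_i$, where $N\ge2$ is a power of two. Let $e_i$ be the $L^2$-normalized indicator of $B_i$, and let $P$ be the orthogonal projection onto their span. By (2.4), the matrix of $PS_TP$ is

$$
G_{ij}=\langle e_i,S_Te_j\rangle=\frac{|\{z\in\hat B_j:\Theta_Tz\in\hat B_i\}|}{|B_j|}. \tag{5.1}
$$

### 5.1 The permutation form

Rescale $\hat B$ to the unit cube in dimension $q=2d+2$. Let $\delta\le1/N$, and take $L$ from Theorem 4.1. Set $\kappa=2^{-C_2L}$ and $\eta=\kappa^2$, where $C_2$ is a large integer constant. Divide the cube into blocks of side $\kappa$, and let $\mathbb L=\eta\mathbb Z^q\cap[0,1)^q$.

For a block $\mathsf Q$ with lower corner $z_{\mathsf Q}$, use Algorithm 1 to compute:

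- a point $y_{\mathsf Q}\in\eta\mathbb Z^q$ within $\eta$ of $\Theta_Tz_{\mathsf Q}$;
- a finite-difference approximation of $D\Theta_T(z_{\mathsf Q})$ with step $\kappa$, from values accurate to $\eta$.

Let $\pi_{\mathsf Q}$ be the bijection that Lemma 3.2 associates to this approximation. Define

$$
\Phi(z)=y_{\mathsf Q}+\eta\,\pi_{\mathsf Q}\big((z-z_{\mathsf Q})/\eta\big),\qquad z\in\mathbb L\cap\mathsf Q.
$$

If $\mathsf Q$ contains a $\delta$-regular point, the Jacobian is approximated to within $2^{\mathcal O(L)}\kappa$. Taylor's formula and Lemma 3.2 then give

$$
|\Phi(z)-\Theta_Tz|\le2^{\mathcal O(L)}\kappa^2, \tag{5.2}
$$

where the constant in the exponent is independent of $C_2$.

Define a candidate inverse $\Phi^-$ as follows. Given $y\in\mathbb L$, compute $\iota\Theta_T\iota y$ to within $\eta$, and let $\mathsf Q$ be the block containing the result. Return

$$
\Phi^-(y)=z_{\mathsf Q}+\eta\,\pi_{\mathsf Q}^{-1}\big((y-y_{\mathsf Q})/\eta\big).
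$$

Either map raises a flag if its computation fails or leaves the cube. Both take $\operatorname{poly}(L)$ time.

Let $\mathcal D$ be the set of $z\in\mathbb L$ for which no flag is raised and $\Phi^-(\Phi(z))=z$. The reversible circuit

$$
|z,0\rangle\ \mapsto\ |z,\Phi(z)\rangle\ \mapsto\ |z\oplus\Phi^-(\Phi(z)),\Phi(z)\rangle\ \mapsto\ |\Phi(z),z\oplus\Phi^-(\Phi(z))\rangle \tag{5.3}
$$

has $\operatorname{poly}(L)$ gates. Projecting the second register and the flags onto zero leaves exactly the operator $\sum_{z\in\mathcal D}|\Phi(z)\rangle\langle z|$.

### 5.2 Complexity analysis

The following theorem holds for every grid and involves no initial data.

**Theorem 5.1.** *Under Assumption 2.1, for every $0<\epsilon<1/2$ there is an explicit circuit $U$ of Hadamard, NOT, CNOT and Toffoli gates such that*

$$
\big\|(I\otimes\langle0|)\,U\,(I\otimes|0\rangle)-G\big\|\le\epsilon.
$$

*The numbers of gates and qubits are at most*

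$$
C\big[(1+T)\log(N/\epsilon)\big]^{k_0},
$$

*where $k_0$ depends only on $d$ and the degree of the polynomial in Assumption 2.1(4).*

*Proof.* The leading $\log_2N$ bits of the coordinates of $(\mathbf x,\mathbf v)$ form the cell index. Treat all other bits of $z$ as ancillas. Let $U$ apply Hadamard gates to these bits, then (5.3), and then the same Hadamard gates again. Its block is

$$
\tilde G_{ij}=\frac{\#\{z\in\mathcal D\cap\hat B_j:\Phi(z)\in\hat B_i\}}{\#(\mathbb L\cap\hat B_j)}. \tag{5.4}
$$

Call $z^*\in\hat B$ *good* if it satisfies the following conditions.

- It is $\delta$-regular and lies at distance at least $\delta\kappa$ from the boundary of its block.
- Its image $\Theta_Tz^*$ is at distance at least $\delta$ from the boundary of every $\hat B_i$.
- If its image lies in $\hat B$, then $\iota\Theta_Tz^*$ is also $\delta$-regular.

By Lemma 2.1 and volume preservation, the points that are not good have measure $\mathcal O((1+T)N\delta)$.

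Suppose the lattice cube $z+[0,\eta)^q$ contains a good point $z^*$. By (5.2), both $\Phi(z)$ and the image of this cube under $\Theta_T$ lie within $2^{\mathcal O(L)}\kappa^2$ of $\Theta_Tz^*$. For large $C_2$, they therefore lie in the same $\hat B_i$, or they all lie outside $\hat B$.

In the first case, apply Theorem 4.1 at $\iota\Theta_Tz^*$. The computed backward image of $\Phi(z)$ is within $2^{\mathcal O(L)}\kappa^2<\delta\kappa$ of $z^*$. It thus identifies the correct block, and $z\in\mathcal D$.

In both cases the lattice cube contributes equally to (5.1) and (5.4). Every other lattice cube consists entirely of points that are not good. Hence

$$
\|\tilde G-G\|\le\sum_{i,j}|\tilde G_{ij}-G_{ij}|\lesssim(1+T)N^{2d+1}\delta.
$$

Choose $\delta$ to be a small multiple of $\epsilon/((1+T)N^{2d+1})$. The size of the circuit is polynomial in $L=\mathcal O((1+T)\log^3(1/\delta))$, which gives the stated bound. ∎

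Let $f_0\in L^2$ be supported in $B$. Write $\boldsymbol f(t)=(\langle e_i,S_tf_0\rangle)_i$ for the vector of exact cell averages, up to a common factor. Let $|\boldsymbol f(t)\rangle$ be the corresponding normalized state.

**Theorem 5.2.** *Let Assumption 2.1 hold, and let $0<\epsilon<1/2$. Suppose we are given a circuit preparing $|\boldsymbol f(0)\rangle$ and a number $g\ge\|f_0\|_2/\|\boldsymbol f(T)\|$. Suppose also that*

$$
\|f_0-Pf_0\|_2\le\frac\epsilon8\,\|\boldsymbol f(T)\|. \tag{5.5}
$$

*Then a state within $\epsilon$ of $|\boldsymbol f(T)\rangle$ can be prepared, with flagged success probability at least $2/3$, using $\mathcal O(g)$ calls to this circuit and its inverse and*

$$
\mathcal O\Big(g\,\big[(1+T)\log(gN/\epsilon)\big]^{k_0}\Big)
$$

*other gates.*

*In particular, fix $T$ and a nonzero, nonnegative $f_0\in L^\infty\cap BV$, and let $B$ contain the supports of $f_0$ and $f(T)$. Then one may take $g=\mathcal O(1)$ and $N=\mathcal O(\epsilon^{-2})$. The cost is $\mathcal O(1)$ calls and $\mathcal O(\log^{k_0}(1/\epsilon))$ gates.*

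*Proof.* Use Theorem 5.1 with error $\epsilon/(8g)$. Since $S_T$ is a contraction,

$$
\|\tilde G\boldsymbol f(0)-\boldsymbol f(T)\|\le\frac{\epsilon}{8g}\|f_0\|_2+\|f_0-Pf_0\|_2\le\frac\epsilon4\|\boldsymbol f(T)\|.
$$

The postselected state is therefore within $\epsilon$ of $|\boldsymbol f(T)\rangle$, and the success amplitude is at least $3/(4g)$. Amplitude amplification proves the first claim.

For the second claim, conservation of mass and the Cauchy–Schwarz inequality give $\|\boldsymbol f(T)\|\ge\|f_0\|_1/|B|^{1/2}$ for every $N$. The Poincaré inequality on each cell gives

$$
\|f_0-Pf_0\|_2^2\le2\|f_0\|_\infty\|f_0-Pf_0\|_1\lesssim\|f_0\|_\infty|f_0|_{BV}/N.
$$

So $g=\mathcal O(1)$, and (5.5) holds for some $N=\mathcal O(\epsilon^{-2})$. ∎

**Remark 5.1.** Condition (5.5) requires the grid to resolve only the initial data. The two regimes of [1], which depend on where the solution is discontinuous, have the same complexity here.

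**Remark 5.2.** For bounded $BV$ data, one can also make $Pf(T)$ approximate $f(T)$ within $\mathcal O(\epsilon)$ in $L^2(B)$ at polylogarithmic cost. Mollify $f_0$ at scale $\epsilon^2$. This costs $\mathcal O(\epsilon)$ in $L^2$ and gives Lipschitz constant $\mathcal O(\epsilon^{-2})$.

Take $\delta$ of order $\epsilon^2/(1+T)$ and apply Theorem 4.1 backward in time. Outside a set of measure $\mathcal O(\epsilon^2)$, the integrand in (2.4) then varies by $\mathcal O(\epsilon^{-2}2^L/N)$ across a cell. So $\log N=\mathcal O(L)$ suffices.

**Remark 5.3.** The exponential improvement concerns the solution state, which is the output considered in [1]. Estimating the overlap of that state with a prepared test state takes $\mathcal O(1/\epsilon)$ runs by amplitude estimation [22]. Classical sampling of (2.4) estimates bounded observables with $\mathcal O(\epsilon^{-2})$ rays. We claim no exponential advantage over classical sampling for such observables.

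## 6 Examples

**Example 6.1.** The three one-dimensional wave speeds tested in [1] are piecewise constant or piecewise linear. The two-dimensional one is constant on each side of a line. All four satisfy Assumption 2.1. So do planar arrangements of rectangles or polygons with different rational speeds across each edge and rational vertices. Disjoint smooth algebraic inclusions in any dimension, convex or not, are covered as well, when their equations and speeds are rational polynomials and the speeds are positive, bounded and unequal across the interfaces.

**Example 6.2.** This example shows why the jumps in Algorithm 1 are needed. Let $d=2$, with $c=1$ in the unit disc and $c=2$ outside. Let $f_0$ be the indicator of $\{|\mathbf x|<1,\ 1<|\mathbf v|<2\}$, and fix $T>0$.

A chord that meets the circle at an angle $\vartheta<\pi/3$ is totally reflected and has length $2\sin\vartheta$. The rays with angle below a small $\vartheta$ fill a phase-space volume proportional to

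$$
\int_{\cos\vartheta}^1\sqrt{1-\ell^2}\,d\ell\asymp\vartheta^3.
$$

Each of them has at least $T/(2\vartheta)-1$ hits, and $f=1$ on this set.

Discarding the rays with more than $K$ hits therefore changes the solution by $\gtrsim K^{-3/2}$ in $L^2$. A circuit that follows hits one at a time and truncates must allow $K\gtrsim\epsilon^{-2/3}$ of them. Algorithm 1 needs only polylogarithmically many rounds.

## 7 Conclusion

For piecewise analytic media, the Liouville equation with partial transmission and reflection can be simulated with a number of gates polylogarithmic in $1/\epsilon$. This replaces the polynomial query bounds of [1] for such media, accounts for postselection, and covers curved interfaces in every fixed dimension.

The constants depend on the medium and the dimension, and the exponent $k_0$ has not been optimized. We have treated the initial value problem without inflow data. Media of finite smoothness, interfaces on which the contrast vanishes, and edges where several faces meet in dimension three or higher remain open.
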